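\documentclass[12pt]{amsart}
\usepackage{amssymb}

\subjclass[2020]{53D55, 53D37}
\keywords{Deformation quantization, oscillatory module, theta series, Fukaya category}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\A}{{\widehat{\mathbb A}}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\caH}{{\mathcal H}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\bV}{{\mathbb V}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\oih}{\frac{1}{i\hbar}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\tP}{\widetilde{P}}
\newcommand{\tg}{{\widetilde{\mathfrak g}}}
\newcommand{\fx}{{\widehat{x}}}
\newcommand{\fxi}{{\widehat{\xi}}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\tSp}{\widetilde{\operatorname{Sp}}}
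\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Theta series and oscillatory modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Tsygan's theorem that theta series define morphisms between the oscillatory modules of the circles $\xi=mx$ on the two-torus. After one change of variables, a theta series acts as multiplication by a periodic scalar function of an auxiliary variable. The comparison with the Fukaya category follows by completing a square, without Poisson summation or mirror symmetry.
\end{abstract}

\maketitle

\section{Introduction}

Fedosov \cite{Fed} described the deformation quantization \cite{BFFLS} of a symplectic manifold $M$ by a flat bundle of Weyl algebras $\A_M$. In \cite{Ts}, Tsygan considered this bundle together with a bundle of Lie algebras $\tg_M$ and a groupoid $\tG_M$, whose arrows play the part of the exponentials $\exp(\oih S)$. He called a flat bundle with compatible actions of all three an {\em oscillatory module}. A Lagrangian submanifold $L$ gives such a module $\V_L$, by induction from a groupoid on $L$.

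The main result of \cite{Ts} concerns the torus $M=\R^2/\Z^2$ and the circles $L_m=\{\xi=mx\}$, $m\in\Z$. It says that for every integer $n>0$ and every $a\in\frac1n\Z$, multiplication by
\begin{equation}\label{eq:theta}
\theta_a=\sum_{\nu\in a+\Z}e^{-\frac{n}{2i\hbar}(x+\fx+\nu)^2}
\end{equation}
is a morphism $\V_{L_m}\to\V_{L_{m+n}}$, and that these morphisms compose as in the Fukaya category \cite[Theorem 6.1, Corollary 6.2]{Ts}. We prove both statements, as Theorem \ref{thm:main} and Corollary \ref{cor:fukaya}.

In the coordinates of \cite{Ts}, the three actions and the connection all depend on $m$, and the terms of $\theta_a$ are arrows of the groupoid that vary from point to point. We use other coordinates. Put
\begin{equation}\label{eq:phi}
q^c=e^{-\frac{c}{i\hbar}};\qquad \varphi_{m,k}(t)=\frac m2t^2+kt,\quad k\in\Z .
\end{equation}
The $\varphi_{m,k}$ are generating functions of the lifts of $L_m$ to the plane. Directly from the definition by induction, we show that a section of $\V_{L_m}$ is a series
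$$F(x,\xi;t)=\sum_k q^{\varphi_{m,k}(t)}h_k(x,\xi),$$
with coefficients $h_k$ in the algebraic Weil representation, such that
$$F(x+1,\xi;t+1)=F(x,\xi;t);\qquad F(x,\xi+1;t)=q^{t-x}F(x,\xi;t).$$
These two conditions do not involve $m$. Neither do the actions and the connection, which affect only the coefficients $h_k$. The operator $\theta_a$ turns into multiplication by
\begin{equation}\label{eq:vartheta}
\vartheta_{n,a}(t)=\sum_{\nu\in a+\Z}q^{\frac n2(t+\nu)^2}.
\end{equation}
It is a morphism because this series is scalar, independent of $(x,\xi)$, and periodic in $t$.

Sections \ref{s:formal} and \ref{s:torus} recall definitions, and the change of variables is Proposition \ref{prop:model}. No lemma of \cite{Ts} is used. The completion of $\V_L$ is not spelled out in \cite{Ts}, and the completion of the scalars is printed there with a sign for which \eqref{eq:theta} diverges. We specify the first and correct the second; cf. \ref{ss:completion} and Remark \ref{rmk:conventions}.

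\begin{remark}\label{rmk:history}
In \cite{Ts} the theorem is stated after a list of coordinate formulas, and the verification is not written out. The corollary is deduced from Poisson summation, the substitution $\tau\mapsto-1/\tau$, and the mirror symmetry theorem of Polishchuk and Zaslow \cite{PZ}. The closest later work that we know is \cite{Ts2}. There, in a modified framework, Tsygan computes the derived morphisms from $\V_{L_0}$ to $\V_{L_m}$ as a local system of infinite matrices whose horizontal sections are theta series. That computation gives more information than is needed here. It relies on $A_\infty$ actions of the fundamental groupoid and on a vanishing theorem in group cohomology.

The ingredients of our argument are familiar. Generating functions on the plane, with a projective action of $\Z^2$, underlie Tamarkin's sheaf category of the torus, as described in \cite{Ts2}. Proposition \ref{prop:model} is a groupoid form of Mackey's decomposition of an induced representation. The series of \ref{ss:completion} are modelled on entire functions on the non-archimedean multiplicative group, cf. \cite{KS}. The relation between areas of triangles and products of theta series is due to Kontsevich \cite{K} and to Polishchuk and Zaslow \cite{PZ}. What we add is the change of variables that makes these ideas apply directly to the modules of \cite{Ts}.
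\end{remark}

\section{The formal neighborhood of a point}\label{s:formal}

\subsection{The Weyl algebra and the group $\tG$}
Let $\A=\C[[\fx,\fxi,\hbar]]$ with the Moyal-Weyl product, so that $[\fxi,\fx]=i\hbar$. The variables $\fx,\fxi,\hbar$ have degrees $1,1,2$. As in \cite[2.1]{Ts}, put
$$\tg=\oih\A;\qquad \tG=\exp\Big(\oih\C\oplus\C\Big)\times\tSp(2,\R)\ltimes\exp(\tg_{\geq1}).$$
We write $\Ad$ for the action of $\tG$ on $\A$ and on $\tg$. Let $\tP\subset\tG$ be the subgroup of elements whose image in $\Sp(2,\R)$ preserves the line $\fxi=0$.

We will compute only with the central elements $q^c$, $c\in\C$, and with the shears $u_m=\exp(\frac{m\fx^2}{2i\hbar})\in\tSp(2,\R)$. The latter satisfy
\begin{equation}\label{eq:shear}
u_mu_n=u_{m+n};\qquad \Ad(u_m^{-1})\fx=\fx;\qquad \Ad(u_m^{-1})\fxi=\fxi+m\fx .
\end{equation}

\subsection{The modules $\bV$ and $\caH$}\label{ss:H}
Let $V$ be the completion of $\C[\fx,\hbar^{\pm1}]$ in the direction of increasing degree, and let
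\begin{equation}\label{eq:V}
\bV=\Big\{\sum_rq^{c_r}v_r\;\Big|\;v_r\in V,\ c_r\in\C,\ \re c_r\to+\infty\Big\}.
\end{equation}
Here and below, finite sums are allowed. Both $\A$ and $\tg$ act on $V$ and on $\bV$, with $\fxi$ acting as $i\hbar\,\partial/\partial\fx$. The group $\tP$ acts on $\bV$ compatibly. Namely, $q^c$ acts by multiplication, and the other factors act on each $v_r$: $\exp(\C)$ by scalars, $\exp(\tg_{\geq1})$ by exponential series, and $\tP\cap\tSp(2,\R)$ by the metaplectic operators $\exp(i\hbar s\,\partial_\fx^2)$ and $v(\fx)\mapsto\lambda^{-1/2}v(\fx/\lambda)$.

We define the algebraic Weil representation by induction:
\begin{equation}\label{eq:H}
\caH=\C[\tG]\otimes_{\C[\tP]}\bV=\bigoplus_{g\in\tG/\tP}g\bV;\qquad X(gv)=g\big(\Ad(g^{-1})X\big)v
\end{equation}
for $X$ in $\A$ or in $\tg$. The model of $\caH$ by Fourier transforms in \cite[2.2]{Ts} is not needed: the definition of $\V_{L_m}$ uses only the summand $u_m\bV$, which is the same in both models.

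A series in $\caH$ {\em converges} if its terms lie in a fixed finite sum of the $g\bV$ and tend to zero $q$-adically. A function with values in $\caH$ is {\em smooth} if it is locally a finite sum of expressions $g\sum_rq^{c_r}v_r$, where $g,c_r,v_r$ are smooth and $\re c_r\to+\infty$ uniformly. Such functions are differentiated term by term,\footnote{This convention is implicit in \cite{Ts}. To see that it is consistent, write the zero function near a point $p$ as $\sum g_rq^{c_r}v_r$, with all $g_r$ in the image of one local section of $\tSp(2,\R)\to\tG/\tP$. The finitely many terms with a given value of $(g_r,c_r)$ at $p$ have zero sum near $p$. Let $g_rq^{c_r}v'_r$ be their derivatives. On a dense open set, any two of their functions $(g_r,c_r)$ are locally either identical or nowhere equal, so $\sum v'_r=0$ there. By continuity, $\sum v_r'=0$ at $p$.} by the rules
$$d(gv)=g\big(dv+(g^{-1}dg)v\big);\qquad dq^c=-\oih q^c\,dc .$$

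\section{The two-torus}\label{s:torus}

Let $\pi:\R^2\to M=\R^2/\Z^2$ be the projection, and let $\omega=d\xi\wedge dx$. We write $p=(x,\xi)$ and $p'=(x',\xi')$ for points of the plane, and $\gamma=(j,l)$ for elements of $\Z^2$.

\subsection{The twisted bundle $\caH_M$}
The bundles $\A_M$ and $\tg_M$ are trivial, with fibers $\A$ and $\tg$. On the plane, put
\begin{equation}\label{eq:A}
A=\oih\big(\fx\,d\xi-(\xi+\fxi)\,dx\big).
\end{equation}
Then $d+\ad A$ is the Fedosov connection on both bundles. The connection $\nabla_\caH=d+A$ on $\R^2\times\caH$ is flat, since $dA=-\oih\omega=-A\wedge A$. Translation by $\gamma$ changes $A$ by $-\oih l\,dx$, so $\nabla_\caH$ is preserved by the maps
\begin{equation}\label{eq:translation}
(p,h)\mapsto(p+\gamma,\,q^{-lx}h).
\end{equation}
They define an action of $\Z^2$ up to constant factors $q^c$. These data are the twisted bundle $\caH_M$.

\subsection{The groupoid $\tG_M$}
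An arrow of $\tG_M$ from $\pi(p')$ to $\pi(p)$ is a triple $(p,g,p')$, $g\in\tG$, taken up to conjugation by \eqref{eq:translation}:
\begin{equation}\label{eq:groupoid}
(p,g,p')\sim(p+\gamma,\;q^{-l(x-x')}g,\;p'+\gamma).
\end{equation}
The pair $(p,p')$ records a homotopy class of paths in $M$. The product is $(p,g,p')(p',g',p'')=(p,gg',p'')$, and the arrow $\sigma=(p,g,p')$ acts on $\A_M$ and $\tg_M$ by $\Ad(g)$. The connection on $\tG_M$ is given on smooth families of arrows by
\begin{equation}\label{eq:groupoid connection}
\sigma^{-1}\nabla\sigma=g^{-1}dg+\Ad(g^{-1})A(p)-A(p');
\end{equation}
cf. \cite[3.4, 5.1]{Ts}.

A {\em morphism} of oscillatory modules is a map of bundles that preserves smooth sections and commutes with $\A_M$, $\tg_M$, $\tG_M$ and the connections.

\section{The modules of the circles $L_m$}\label{s:modules}

In this section $m$ is fixed, $L=L_m$, and $\varphi_k=\varphi_{m,k}$.

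\subsection{The bundle $\bV_L$ and the groupoid $\tP_L$}
The preimage of $L$ is the disjoint union of the lines $\ell_k=\{\xi=mx+k\}$, $k\in\Z$. For $p\in\ell_k$, put
$$w_p=q^{-\varphi_k(x)}u_m\in\tG .$$
Translation by $\gamma$ takes $\ell_k$ to $\ell_{k'}$, where $k'=k+l-mj$. With $C=\varphi_{k'}(j)$, we have
\begin{equation}\label{eq:shift}
\varphi_{k'}(t+j)=\varphi_k(t)+lt+C;\qquad w_{p+\gamma}=q^{-lx-C}w_p .
\end{equation}
Thus $w$ is invariant under \eqref{eq:translation} up to constant factors, and it trivializes the twisting along $L$. This is the trivialization chosen in \cite[6.1]{Ts}.

The bundle $\bV_L$ is $L\times\bV$. Its connection $\nabla_\bV$ and the actions of $\A_M$ and $\tg_M$ are pulled back from $\caH$ by the embeddings $v\mapsto w_pv$. The groupoid $\tP_L$ consists of the arrows along paths in $L$ that preserve the tangent line of $L$. These are the arrows
\begin{equation}\label{eq:PL}
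(p,\;w_p\,b\,w_{p'}^{-1},\;p'),\qquad b\in\tP,\quad p,p'\text{ on the same line }\ell_k .
\end{equation}
Such an arrow acts on $\bV_L$ by $b$. By \eqref{eq:groupoid} and \eqref{eq:shift}, none of this depends on the lift to the plane.

\subsection{The induced bundle}
Let $\V^0_L=\tG_M\times_{\tP_L}\bV_L$ be the induced module of \cite[4.1]{Ts}, before completion. Its fiber at $y\in M$ is spanned by symbols $\sigma\cdot v$, linear in $v$, where $\sigma$ is an arrow from a point of $L$ to $y$ and $v$ lies in the fiber of $\bV_L$ at that point. The relations are $\sigma\beta\cdot v=\sigma\cdot\beta v$ for $\beta$ in $\tP_L$. Smooth sections are locally finite sums of such symbols with $\sigma$ and $v$ smooth. The actions and the connection are
\begin{gather}
\sigma_1(\sigma\cdot v)=\sigma_1\sigma\cdot v;\qquad X(\sigma\cdot v)=\sigma\cdot\big(\Ad(\sigma^{-1})X\big)v;\label{eq:induced actions}\\
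\nabla(\sigma\cdot v)=\sigma\cdot\big((\sigma^{-1}\nabla\sigma)v+\nabla_\bV v\big).\label{eq:induced connection}
\end{gather}

Let $\E^0_m$ be the direct sum of copies of $\caH$ indexed by $k\in\Z$. We write its elements as finite sums
$$F(t)=\sum_kq^{\varphi_k(t)}h_k,\qquad h_k\in\caH,$$
with the convention $q^{\varphi_k(t)+c}h=q^{\varphi_k(t)}(q^ch)$.

\begin{prop}\label{prop:model}
For every $p\in\R^2$, the formula
\begin{equation}\label{eq:Psi}
\Psi_p\big((p,g,p')\cdot v\big)=q^{\varphi_k(t)}\,g\,w_{p'}v,\qquad p'\in\ell_k,
\end{equation}
defines an isomorphism from the fiber of $\V^0_L$ at $\pi(p)$ onto $\E^0_m$. Under these isomorphisms:
\begin{enumerate}
\item an arrow $(p_1,g_1,p)$, an element $X$ of $\A$ or $\tg$, and the connection act on each coefficient $h_k$ by $g_1$, by $X$, and by $\nabla_\caH$ respectively;
\item the change of lift $\Psi_{p+\gamma}\Psi_p^{-1}$ is
\begin{equation}\label{eq:gluing}
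F(t)\mapsto q^{l(t-j-x)}F(t-j).
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
An arrow with target $\pi(p)$ has exactly one representative with first entry $p$. So the generators of the fiber can be listed as
$$[g,p',v]=(p,\,gw_{p'}^{-1},\,p')\cdot v,\qquad g\in\tG,\quad p'\in\pi^{-1}(L),\quad v\in\bV .$$
By \eqref{eq:PL}, the relations are $[gb,p'',v]=[g,p',bv]$ for $b\in\tP$ and $p',p''$ on the same line $\ell_k$. For $b=1$ they say that $p'$ matters only through $k$. For each $k$, what remains is the definition \eqref{eq:H} of $\caH$. Hence $[g,p',v]\mapsto q^{\varphi_k(t)}gv$ is an isomorphism, and this map is $\Psi_p$. In a smooth family $k$ is locally constant, so smooth sections correspond to finite sums with smooth coefficients.

In (1), the claims about $g_1$ and $X$ are immediate from \eqref{eq:induced actions} and \eqref{eq:Psi}. For the connection, put $s=w_{p'}v$. By \eqref{eq:groupoid connection}, the coefficient of $q^{\varphi_k(t)}$ in the image of \eqref{eq:induced connection} is
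$$g\Big(\big(g^{-1}dg+\Ad(g^{-1})A(p)-A(p')\big)s+ds+A(p')s\Big)=\big(d+A(p)\big)(gs).$$

For (2), apply $\Psi_{p+\gamma}$ to the second representative in \eqref{eq:groupoid}. By \eqref{eq:shift}, the result is
\[
q^{\varphi_{k'}(t)-l(x-x')}\,g\,w_{p'+\gamma}v=q^{l(t-j-x)}\,q^{\varphi_k(t-j)}\,g\,w_{p'}v .\qedhere
\]
\end{proof}

\subsection{The exponential notation}
In \cite[6.2]{Ts}, elements of the induced module are written as sums of expressions
\begin{equation}\label{eq:old}
e^{\oih(\xi-mx-k)\fx}f,\qquad f\in\caH .
\end{equation}
The exponential stands for the vertical parallel transport $(p,1,p')$ from $p'=(x,mx+k)$ to $p$. The vector $f$ is written in the frame $w_{p'}$ of $\bV_L$. That is, for $f=gv$ the expression \eqref{eq:old} means $(p,\,w_{p'}gw_{p'}^{-1},\,p')\cdot v$. Therefore
\begin{equation}\label{eq:dictionary}
\Psi_p\big(e^{\oih(\xi-mx-k)\fx}f\big)=q^{\varphi_k(t)-\varphi_k(x)}\,u_mf .
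\end{equation}
As a check on this dictionary, Proposition \ref{prop:model} and \eqref{eq:shear} show that the connection acts on $f$ by
$$d-\oih(\xi-mx-k)\,dx-\oih(\fxi+m\fx)\,dx+\oih\fx\,d\xi,$$
which is formula (6.2.2) of \cite{Ts}.

\subsection{The completed bundle $\V_L$}\label{ss:completion}
Let $\E_m$ be the space of finite sums of series
\begin{equation}\label{eq:series}
g\sum_rq^{S_r(t)}v_r,\qquad S_r=\varphi_{k_r}+c_r,
\end{equation}
where $g\in\tG$, $v_r\in V$, $k_r\in\Z$, $c_r\in\C$, and
\begin{equation}\label{eq:convergence}
\re S_r(t)\to+\infty\quad\text{as }r\to\infty,\quad\text{for every }t\in\R .
\end{equation}
Collecting the terms with $k_r=k$ gives a coefficient $h_k\in\caH$. Two elements are equal if their coefficients are. Smooth families are defined as in \ref{ss:H}: locally $g,c_r,v_r$ are smooth, and for each $t$ the limit \eqref{eq:convergence} is uniform in the point.

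The operations of Proposition \ref{prop:model} extend to $\E_m$ term by term. Indeed, an arrow changes only $g$; the element $X$ and the connection change only the $v_r$; and \eqref{eq:gluing} replaces $S_r(t)$ by $S_r(t-j)+l(t-j-x)$, which preserves \eqref{eq:convergence}. We let $\V_L$ be the resulting oscillatory module: the bundle $\R^2\times\E_m$, glued by \eqref{eq:gluing}.

This is the largest space of convergent sums on which the groupoid acts. Indeed, by \eqref{eq:dictionary}, a sum of expressions \eqref{eq:old} has $\sum_kf_k$ convergent exactly when $F(t)$ converges at $t=x$. The arrow $(p_1,1,p)$ keeps $F$ and replaces $x$ by an arbitrary $x_1$. So $F(t)$ has to converge for every real $t$.

\section{Morphisms $\V_{L_m}\to\V_{L_{m+n}}$}

\subsection{The operators $\theta_a$}
Let $n>0$ be an integer, let $a\in\frac1n\Z$, and put $\psi_\nu(t)=\frac n2(t+\nu)^2$. The terms of \eqref{eq:theta} factor as
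$$e^{-\frac{n}{2i\hbar}(x+\fx+\nu)^2}=e^{-\oih n(x+\nu)\fx}\,u_{-n}\,q^{\psi_\nu(x)}.$$
In \cite[6.3]{Ts} the first factor is a parallel transport, so its exponent is added to the one in \eqref{eq:old}. The other two factors lie in $\tG$ and act on $f$. Thus multiplication by $\theta_a$ is given by
\begin{equation}\label{eq:theta action}
\theta_a\,e^{\oih(\xi-mx-k)\fx}f=\sum_{\nu\in a+\Z}e^{\oih(\xi-(m+n)x-k-n\nu)\fx}\,q^{\psi_\nu(x)}u_{-n}f ,
\end{equation}
and it is applied to series term by term.

\begin{remark}\label{rmk:conventions}
The completion (2.2.3) of \cite{Ts} is introduced so that $\theta_a$ exists, but as printed it has $q^{-c_r}$ where \eqref{eq:V} has $q^{c_r}$. With that sign, \eqref{eq:theta} converges for $n<0$ instead of $n>0$, and the proof below applies to those $n$. With either sign, the proof also shows that \eqref{eq:theta action} is a morphism from $\V^0_{L_m}$ to the module of all formal sums over $k$, for which no convergence is required.

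Two other formulas of \cite{Ts} need correction. The last exponent in (6.3.2) lacks the factor $\frac12$ present in (6.3.1). The scalar factor in (6.2.6) should be $q^{\varphi_k(x_1)-\varphi_k(x_2)}$, as one sees from \eqref{eq:dictionary}. Finally, by \eqref{eq:gluing}, periodicity of a sum of expressions \eqref{eq:old} means that $f_{k+l-mj}(p+\gamma)=f_k(p)$.
\end{remark}

\begin{thm}[Tsygan]\label{thm:main}
For all integers $m$ and $n>0$ and all $a\in\frac1n\Z$, multiplication by $\theta_a$ is a well defined map $\V_{L_m}\to\V_{L_{m+n}}$. It commutes with the actions of $\A_M$, $\tG_M$ and $\tg_M$, and with the connections.
\end{thm}

\begin{proof}
The polynomials $\varphi_{m+n,k+n\nu}$ and $\varphi_{m,k}+\psi_\nu$ differ by a constant, and $u_{m+n}u_{-n}=u_m$. Hence \eqref{eq:dictionary}, for $L_{m+n}$, takes the right hand side of \eqref{eq:theta action} to
$$\sum_\nu q^{\psi_\nu(t)}\,q^{\varphi_{m,k}(t)-\varphi_{m,k}(x)}\,u_mf .$$
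So $\theta_a$ is the map $F\mapsto\vartheta_{n,a}F$, with $\vartheta_{n,a}=\sum_\nu q^{\psi_\nu}$ as in \eqref{eq:vartheta}.

It takes \eqref{eq:series} to $g\sum_{r,\nu}q^{S_r+\psi_\nu}v_r$. For fixed $t$, both $\re S_r(t)$ and $\psi_\nu(t)$ tend to $+\infty$, so their sum is below a given bound for only finitely many pairs $(r,\nu)$. In a smooth family this holds locally uniformly. The coefficients $\sum_\nu q^{n\nu^2/2}h_{k-n\nu}$ of the product depend only on those of $F$. Thus we have a map $\E_m\to\E_{m+n}$ that preserves smooth families.

This map commutes with the operations in Proposition \ref{prop:model}(1), because they are the same for all $m$ and $k$, are applied term by term, and commute with the constants $q^{n\nu^2/2}$. It commutes with \eqref{eq:gluing}, and so descends to $M$, because $\vartheta_{n,a}(t-j)=\vartheta_{n,a}(t)$.
\end{proof}

\subsection{Composition}
Let $\Lambda$ be the Novikov field of series $\sum\lambda_rq^{c_r}$ with $\lambda_r\in\C$ and real $c_r\to+\infty$. Categories and subcategories are taken to be $\Lambda$-linear.

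We recall the part of the Fukaya category of $M$ that is needed, in the conventions of \cite[Sections 3 and 4]{PZ}. Each $L_m$ carries the trivial local system of rank one and is graded by the angle $\arctan m$. For $n>0$, the morphisms $L_m\to L_{m+n}$ have as a basis the intersection points
$$e_{n,a}=\pi(-a,-ma),\qquad a\in\tfrac1n\Z/\Z,$$
all of degree zero. Let $e_{n',a'}:L_{m+n}\to L_{m+n+n'}$ be another such point. Then
\begin{equation}\label{eq:fukaya}
e_{n',a'}\circ e_{n,a}=\sum_Tq^{\operatorname{area}(T)}\,e_T .
\end{equation}
The sum is over the triangles $T$, up to translation by $\Z^2$, that are bounded by lifts of the three circles and whose first two vertices lie over $e_{n,a}$ and $e_{n',a'}$. Three concurrent lifts count as a triangle of area zero. The point $e_T\in L_m\cap L_{m+n+n'}$ is the image of the third vertex. (In \cite{PZ}, $q^c$ is specialized to $e^{2\pi i\rho c}$, where $\rho$ is the K\"ahler parameter.)

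\begin{cor}[Tsygan]\label{cor:fukaya}
The assignment $L_m\mapsto\V_{L_m}$, $e_{n,a}\mapsto\theta_a$ identifies the subcategory of the Fukaya category generated by the morphisms $L_m\to L_{m+n}$, $n>0$, with the subcategory of oscillatory modules generated by the $\theta_a$.
\end{cor}

\begin{proof}
For fixed $m$ and $n$, the morphisms $\theta_a$, $a\in\frac1n\Z/\Z$, are linearly independent. Indeed, $\sum\lambda_a\theta_a$ takes $q^{\varphi_{m,0}(t)}\cdot1$ to a series whose coefficient $h_{na}$ is $\lambda_aq^{na^2/2}$. It remains to compare compositions.

Completing the square gives
\begin{equation}\label{eq:square}
\frac n2(t+\nu)^2+\frac{n'}2(t+\nu')^2=\frac{n+n'}2(t+\nu'')^2+\Delta,
\end{equation}
where
$$\nu''=\frac{n\nu+n'\nu'}{n+n'};\qquad\Delta=\frac{nn'(\nu-\nu')^2}{2(n+n')}.$$
Let $\Z$ act on the pairs $(\nu,\nu')\in(a+\Z)\times(a'+\Z)$ by simultaneous shifts. A shift preserves $\Delta$ and moves $\nu''$ by the same integer. Summing over one orbit at a time, we get
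\begin{equation}\label{eq:product}
\vartheta_{n',a'}\,\vartheta_{n,a}=\sum_{(\nu,\nu')\bmod\Z}q^{\Delta}\,\vartheta_{n+n',\nu''}.
\end{equation}

Now translate a triangle in \eqref{eq:fukaya} so that its first side lies on the line $\xi=mx$. In the area preserving coordinates $(x,\eta)$, $\eta=\xi-mx$, its sides lie on the lines
$$\eta=0;\qquad\eta=n(x+\nu);\qquad\eta=n(x+\nu)+n'(x+\nu'),$$
where $\nu\in\frac1n\Z$ and $\nu'\in\frac1{n'}\Z$. Its vertices have $x=-\nu,-\nu',-\nu''$. So the conditions on the first two vertices are $\nu\in a+\Z$ and $\nu'\in a'+\Z$, and $e_T=e_{n+n',\nu''}$. The translations preserving the first line shift $\nu$ and $\nu'$ simultaneously. The triangle has base $|\nu-\nu''|=\frac{n'}{n+n'}|\nu-\nu'|$ and height $n|\nu-\nu'|$, so its area is $\Delta$. Thus \eqref{eq:fukaya} and \eqref{eq:product} agree term by term.
\end{proof}

\end{document}
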